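\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hsum}{\Bigl(\sum_{r,s\geq 0}-\sum_{r,s<0}\Bigr)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A classification of mock theta multisums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 33D15; Secondary: 11F27, 11F37}
\keywords{Bailey pairs, Bailey chain, mock theta functions, Hecke-type series}

\begin{abstract}
Lovejoy and Osburn found two transformations of Bailey pairs which, applied to four pairs of Slater, lead to twenty-three double sums that are mock theta functions. We determine, up to modular forms, all mock theta functions produced by this construction when the initial pair is an arbitrary pair of theta type and the Bailey lemma is applied any number of times with the usual parameters. They form three explicit infinite families, the first of which contains the twenty-three double sums. As consequences we obtain a sharp bound on how far along the Bailey chain a non-modular mock theta function can occur, and infinitely many mock theta multisums which are also double sums.
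\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bailey pairs}
Let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, let $q^c=e^{2\pi ic\tau}$, and write $(x)_n=(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$. Two sequences $\alpha_n$, $\beta_n$ form a \emph{Bailey pair} relative to $z$ when
\[
\beta_n=\sum_{j=0}^n\frac{\alpha_j}{(q)_{n-j}(zq)_{n+j}}\qquad(n\geq0).
\]
By the Bailey lemma \cite{An}, a \emph{step} with parameters $(\rho_1,\rho_2)$ takes such a pair to the pair
\begin{equation}\label{step}
\frac{(\rho_1)_n(\rho_2)_n(zq/\rho_1\rho_2)^n}{(zq/\rho_1)_n(zq/\rho_2)_n}\alpha_n,\qquad
\sum_{j=0}^n\frac{(\rho_1)_j(\rho_2)_j(zq/\rho_1\rho_2)_{n-j}(zq/\rho_1\rho_2)^j}{(zq/\rho_1)_n(zq/\rho_2)_n(q)_{n-j}}\beta_j.
\end{equation}
A \emph{chain} is a finite sequence of steps, the last of which is taken in the limiting form
\begin{equation}\label{last}
\sum_{n\geq0}(\rho_1)_n(\rho_2)_n\Bigl(\frac{zq}{\rho_1\rho_2}\Bigr)^n\beta_n
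=\frac{(zq/\rho_1)_\infty(zq/\rho_2)_\infty}{(zq)_\infty(zq/\rho_1\rho_2)_\infty}
\sum_{n\geq0}\frac{(\rho_1)_n(\rho_2)_n(zq/\rho_1\rho_2)^n}{(zq/\rho_1)_n(zq/\rho_2)_n}\alpha_n.
\end{equation}

In order to explain two pairs of Bringmann and Kane \cite{BK}, Lovejoy and Osburn proved two general transformations \cite[Theorems 1.1 and 1.3]{LO}, which can be put as follows. Take a Bailey pair relative to $1$, write $\alpha_0=A_0$ and $\alpha_n=A_n+A_{-n}$ for $n\geq1$, and set
\[
C_n:=\sum_{\substack{r,s\geq0\\ r+s=n}}q^{2rs}A_{r-s},\qquad C_{-1}=\beta_{-1}=0.
\]
Then
\begin{equation}\label{T1}
\alpha_n'=-(1-q^{2n})C_{n-1},\qquad \beta_n'=-\frac{\beta_{n-1}}{1-q^{2n-1}}
\end{equation}
is a Bailey pair relative to $1$, and
\begin{equation}\label{Tq}
\alpha_n''=\frac{C_n-q^{2n}C_{n-1}}{1-q},\qquad \beta_n''=\frac{\beta_n}{1-q^{2n+1}}
\end{equation}
is a Bailey pair relative to $q$. (By linearity, the normalization $\alpha_0=1$ of \cite{LO} is not needed.)

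We say that the initial pair is of \emph{theta type} if
\[
A_j=\chi(j)q^{\kappa j^2+\lambda j}\qquad(j\in\Z),
\]
where $\kappa,\lambda\in\Q$ and $\chi\colon\Z\to\C$ is periodic. This is the usual shape of a pair behind an identity of Rogers--Ramanujan type. The four pairs of Slater \cite[p.~468]{Sl} used in \cite{LO} are the cases $\ell=0,1$ of
\begin{align}
A_j&=(-1)^jq^{-\ell j}, & \beta_n&=\frac{(-1)^nq^{-\ell n}}{(q^2;q^2)_n},\label{seed1}\\
A_j&=(-1)^jq^{-\binom{j+1}2-\ell j}, & \beta_n&=\frac{(-1)^nq^{-\binom{n+1}2-\ell n}}{(q)_n}.\label{seed2}
\end{align}

A chain starting from \eqref{T1} is \emph{admissible} if its parameters lie in $\{\infty,\sqrt q,-\sqrt q,-1\}$ and $-1$ occurs at most once. A chain starting from \eqref{Tq} is admissible if its parameters lie in $\{\infty,-q\}$. In both cases we exclude a last step with two equal finite parameters, for which \eqref{last} has a pole. These are the parameters used in \cite{LO}, but we allow any number of steps, in any order.

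We write $\M$ for the resulting multisum on the left of \eqref{last}. If the last step is $(\sqrt q,-\sqrt q)$, then as in \cite{LO} the sum means the average of the limits of the even and the odd partial sums, and is marked with an asterisk.

\subsection{Mock theta functions}
By a \emph{polynomial} we mean a finite linear combination of rational powers of $q$. A \emph{mock theta function} is a function $q^ch+P$, where $c\in\Q$, $P$ is a polynomial, and $h$ is the holomorphic part of a harmonic weak Maass form of weight $1/2$ on a congruence subgroup whose shadow is a unary theta function \cite{Za}. We call it \emph{modular} if the shadow vanishes and \emph{genuine} otherwise.

The main examples of \cite[Theorems 1.4--1.7]{LO} are the mock theta double sums $\mathcal W_1$--$\mathcal W_4$, first found in \cite{LO2}, and $\M_1$--$\M_{19}$. All twenty-three come from \eqref{seed1} or \eqref{seed2} and an admissible chain of two steps. Further double sums were given by Zhang and Li \cite{ZL} and Patkowski \cite{Pa}. Infinite families of mock theta multisums were constructed by Lovejoy and Osburn \cite{LO1}, Lovejoy \cite{Lo}, and Gu and Liu \cite{GL}. Chen and Yin \cite{CY} recently computed the modular completions of some related multisums.

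The usual way to prove such results is to expand a Hecke-type series in Appell--Lerch series \cite{HM,MZ} and to notice that the theta coefficients cancel against the product in \eqref{last}. In general one expects only a mixed mock modular form \cite{LO1,LO3}. The expansion does not by itself show that a series \emph{fails} to be a mock theta function, since its terms may also cancel against each other. Our aim is to settle both directions for all pairs of theta type and all admissible chains.

Let $j(x,q):=\sum_{n\in\Z}(-x)^nq^{\binom n2}=(x)_\infty(q/x)_\infty(q)_\infty$. The last step of an admissible chain determines one of seven theta functions $\theta=j(w,q^m)$. For later use we write $w=-\varepsilon q^{m(1/2-\sigma)}$.
\begin{equation}\label{table}
\begin{array}{c|cccc}
\text{last step} & w & m & \varepsilon & \sigma\\ \hline
(\infty,\infty) & q & 3 & -1 & 1/6\\
(-1,\infty)\text{ or }(-q,\infty) & q & 2 & -1 & 0\\
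(\pm\sqrt q,\infty) & \mp\sqrt q & 2 & \pm1 & 1/4\\
(\sqrt q,-\sqrt q) & -1 & 1 & 1 & 1/2\\
(-1,\pm\sqrt q) & \mp\sqrt q & 1 & \pm1 & 0
\end{array}
\end{equation}
Suppose that $K$ parameters of the chain are infinite and $I$ are equal to $\sqrt q$. Put
\[
N:=2K+2,\qquad
L:=\begin{cases}K&\text{for \eqref{Tq}},\\ 2K&\text{for \eqref{T1}, if $-1$ does not occur},\\ 2K+1&\text{for \eqref{T1}, if $-1$ occurs},\end{cases}
\]
and
\begin{equation}\label{Bdef}
B_j:=(-1)^{Ij}q^{(Kj^2+Lj)/2}A_j.
\end{equation}
We call the sequence $B$ \emph{special} if it vanishes off a progression $j_0+d\Z$, with $d\neq0$, and $B_{j_0+dn}$ is a fixed non-zero monomial in $q$ times one of the following, where $\ell\in\Z$ and $(\frac n3)$ is the Legendre symbol:
\begin{enumerate}
\item[(i)] $(-w)^nq^{m\binom n2+\ell n}$;
\item[(ii)] $(\frac n3)q^{2n^2/3+\ell n}$, provided that $\theta=j(q,q^3)=(q)_\infty$;
\item[(iii)] $q^{2n^2+(2\ell+1)n}$, provided that $\theta=j(-1,q)$ and both $N$ and $L$ are even.
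\end{enumerate}

\begin{theorem}\label{main}
Let $\M$ come from a pair of theta type and an admissible chain with $K+2\kappa>0$.
\begin{enumerate}
\item If $\kappa<1/2$ and $B$ is special, then $\M$ is a mock theta function.
\item If $\kappa<1/2$ and $\M$ is a mock theta function, then $\chi$ is a sum of two periodic functions such that $B$ is zero or special for the first and $\M$ is modular for the second. This modular part is a polynomial unless $(4K+4)/(K+2\kappa)\in\Z$.
\item If $\kappa\geq1/2$ and $\M$ is a mock theta function, then $\M$ is a polynomial.
\end{enumerate}
\end{theorem}

The hypothesis $K+2\kappa>0$ is there for convergence. We make no claim about other values of the parameters $\rho_i$ or about changes of base.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\M$ in Theorem \ref{main} is genuine, then $K+2\kappa$ equals $m/d^2$, $4/(3d^2)$ or $4/d^2$ for an integer $d$. In particular, $K\leq4-2\kappa$.
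\item Up to monomial factors and the substitutions $\sqrt q\mapsto-\sqrt q$ and $q\mapsto q^2$, the genuine mock theta functions coming from \eqref{seed1} or \eqref{seed2} and an admissible chain of two steps are exactly the twenty-three double sums of \cite{LO}.
\item In the construction of any of these twenty-three, replace $A_j$ by $q^{-kj^2}A_j$ and put $k\geq0$ steps $(\infty,\infty)$ in front of the chain. The result is a $(2k+2)$-fold $q$-hypergeometric sum and a mock theta function. It is genuine, except that $\M_5$ leads to a modular one when $k$ is odd.
\end{enumerate}
\end{corollary}

The idea in (3) of moving down the Bailey chain before a transformation and up again after it is taken from Lovejoy \cite{Lo}.

Next we write out examples of each of the types (i), (ii) and (iii). We use the series
\[
f_{a,b,c}(x,y,q):=\Hsum(-1)^{r+s}x^ry^sq^{a\binom r2+brs+c\binom s2}
\]
of \cite{HM} and the Gaussian coefficient $\qbin{p}{n}$, which is $(q)_p/((q)_n(q)_{p-n})$ for $0\leq n\leq p$ and zero otherwise.

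\begin{theorem}\label{examples}
Let $k\geq1$, $\nu\in\{1,2\}$, $\ell\in\{0,1\}$ and $\mu=\nu(k+1)$. Each of the series below is a genuine mock theta function.
\begin{align}
&\sum_{n_{2k}\geq\cdots\geq n_1\geq0}
\frac{(-1)^{n_k}q^{\sum_{i=k}^{2k}n_i(n_i+\nu)-\binom{n_k+1}2-\sum_{i=1}^{k-1}n_in_{i+1}-\ell n_1}}
{(q)_{n_{2k}-n_{2k-1}}\cdots(q)_{n_2-n_1}(q)_{n_1}(1-q^{2n_k+1})}\nonumber\\
&\qquad=\frac1{(q)_\infty}f_{3,4k+3,3}(q^{\mu+2+\ell},q^{\mu+1-\ell},q)\nonumber\\
&\qquad=\sum_{s\in\Z}\sum_{n\geq0}(-1)^sq^{3\binom s2+(\mu+1-\ell)s+n}\qbin{2n+(4k+3)s+\mu+\ell-1}{n},\label{ex1}\\[1ex]
&\sum_{n\geq j\geq0}\frac{(-1)^{n-j}q^{n+j+\binom{n-j}2}}{(q)_{n-j}(q)_{2j}(1-q^{2n+1})}\nonumber\\
&\qquad=\frac1{(q)_\infty}\Hsum\Bigl(\frac{r-s+1}3\Bigr)q^{(2r^2+14rs+2s^2+r+5s)/3},\label{ex2}\\[1ex]
&\sideset{}{^*}\sum_{n\geq1}\ \sum_{n\geq i\geq j\geq1}\frac{(-1)^{n+j}(q;q^2)_nq^{i^2+j^2-j+1}}{(q)_{n-i}(q)_{i-j}(q^2;q^2)_{j-1}(1-q^{2j-1})}\nonumber\\
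&\qquad=\frac{q^2}{j(-1,q)}f_{2,3,2}(-q^5,-q^7,q^2).\label{ex3}
\end{align}
\end{theorem}

For $k=1$ the four series \eqref{ex1} are $\M_{11}$, $\M_{18}$, $-q^{-2}\M_6$ and $-q^{-1}\M_{13}$. The series \eqref{ex3} comes from \eqref{seed1} and has $K+2\kappa=4$, so the bound in Corollary \ref{cor} is attained.

Theorem \ref{main} follows from a result on Hecke-type series in which $N$ and $L$ are independent.

\begin{theorem}\label{hecke}
Let $\theta$ be as in \eqref{table}, let $N\geq1$ and $L$ be integers, and let $a>0$ and $t$ be rational. For a periodic function $\chi$, put $B_j=\chi(j)q^{aj^2/2+tj}$ and
\[
F_\chi:=\Hsum q^{Nrs+Ls}B_{r-s}.
\]
\begin{enumerate}
\item If $2a<N$ and $B$ is special, then $F_\chi/\theta$ is a mock theta function.
\item If $2a<N$ and $F_\chi/\theta$ is a mock theta function, then there is a periodic $\chi_1$ such that $\chi_1(j)q^{aj^2/2+tj}$ is zero or special and $F_{\chi-\chi_1}/\theta$ is modular. The latter is a polynomial unless $2N/a\in\Z$.
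\item If $2a\geq N$ and $F_\chi/\theta$ is a mock theta function, then it is a polynomial.
\end{enumerate}
\end{theorem}

This applies to other Bailey chains too. For instance, the chain through the tenth order function $\phi(q)$ gives the multisums $f_{2k,2k+1,2k}(q^{2k},q^{2k},q)/j(q,q^2)$ of \cite[Section 3]{LO1}. Here $a=2k$, while a special sequence has $a=2/d^2$. So none of them with $k\geq2$ is a genuine mock theta function.

In Section 2 we deduce Theorem \ref{main} from Theorem \ref{hecke}. Section 3 gives a necessary and sufficient condition for $F_\chi/\theta$ to be a mock theta function, and in Section 4 we solve this condition for $\chi$ and prove Theorem \ref{hecke}. Corollary \ref{cor} and Theorem \ref{examples} are proved in Section 5.

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{tohecke}
If $K+2\kappa>0$ and $B$ is given by \eqref{Bdef}, then
\[
\M=\frac{\gamma}{\theta}\Hsum q^{Nrs+Ls}B_{r-s},
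\]
where $\gamma$ is $1$, $-(-1)^Iq^{K/2}$ or $-2(-1)^Iq^{(K+1)/2}$ in the three cases defining $L$.
\end{proposition}

\begin{proof}
In \eqref{step} and \eqref{last}, each parameter $\rho$ multiplies $\alpha_n$ by
\[
\frac{(\rho)_n}{(zq/\rho)_n}\Bigl(-\frac{\sqrt{zq}}\rho\Bigr)^n.
\]
For $z=1$ this is $q^{n^2/2}$, $(\mp1)^n$ or $2q^{n/2}/(1+q^n)$ when $\rho=\infty$, $\pm\sqrt q$ or $-1$. For $z=q$ it is $q^{\binom{n+1}2}$ or $1$ when $\rho=\infty$ or $-q$. The product in \eqref{last} is $1/\theta$ for $z=1$ and $(1-q)/\theta$ for $z=q$.

Every exponent in $C_n$ is at least $\min(\kappa,\frac12)n^2-O(n)$, so the terms on the right of \eqref{last} decay like a Gaussian. Hence the double series behind \eqref{last} converges absolutely, unless the last step is $(\sqrt q,-\sqrt q)$. In that case the terms on the left are $(-1)^n(c+O(|q|^n))$ with $c$ independent of $n$, and \eqref{last} holds for the averaged sum by taking $\rho_1=\sqrt q/x$ and letting $x\to1^-$.

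For a sequence $W_n$, the substitution $(r,s)\mapsto(-1-s,-1-r)$ in the negative quadrant gives
\begin{equation}\label{fold}
\Hsum q^{2rs}W_{r+s}A_{r-s}=\sum_{n\geq0}(W_n-q^{2n+2}W_{-n-2})C_n.
\end{equation}
Take $W_n=\gamma(-1)^{In}q^{(Kn^2+Ln)/2}$. In the three cases, $W_{-n-2}$ equals $W_{n+1}$, $W_n$ and $q^{-n-1}W_n$. By \eqref{T1} and \eqref{Tq}, the right side of \eqref{fold} is then $\theta\M$. On the left, with $j=r-s$, we have
\[
2rs+\tfrac12\bigl(K(r+s)^2+L(r+s)\bigr)=Nrs+Ls+\tfrac12(Kj^2+Lj).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{hecke} with $a=K+2\kappa$, $t=\lambda+L/2$, and $(-1)^{Ij}\chi(j)$ in place of $\chi(j)$. The inequality $2a<N$ is equivalent to $\kappa<1/2$.
\end{proof}

\section{A criterion for mock modularity}

From now on $\chi$ has the meaning given to it in Theorem \ref{hecke}. Define
\[
\vartheta:=q^{m\sigma^2/2}\theta=\sum_{n\in\Z}\varepsilon^nq^{m(n-\sigma)^2/2},\qquad
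\Theta_\chi(u):=\sum_{j\in\Z}\chi(j)q^{a(j+u)^2/2}\quad(u\in\Q).
\]
These are modular forms of weight $1/2$, and $\vartheta$ has no zeros in the upper half plane.

A unary theta function of weight $3/2$ is a linear combination of series $\sum vq^{cv^2}$, where $c>0$ is rational and $v$ runs over a two-sided rational arithmetic progression. Such a function $g$ is a cusp form. Put
\[
g^*(\tau):=\int_{-\overline\tau}^{i\infty}\frac{g(\xi)\,d\xi}{\sqrt{-i(\xi+\tau)}}.
\]
The harmonic Maass form in the definition of a mock theta function is $h+g^*$ for such a $g$.

For a positive integer $M$ write $(f|_k)(\tau):=(M\tau+1)^{-k}f(\tau/(M\tau+1))$, with the principal branch. We always take $M$ so divisible that each of the finitely many modular forms under discussion, holomorphic or not, has period $M$ and is fixed by $|_k$, where $k$ is its weight. The substitution $\xi\mapsto\xi/(1-M\xi)$ gives
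\begin{equation}\label{period}
g^*|_{1/2}=g^*-\Pi_g,\qquad \Pi_g(\tau):=\int_{1/M}^{1/M+i\infty}\frac{g(\xi)\,d\xi}{\sqrt{-i(\xi+\tau)}}.
\end{equation}

\begin{lemma}\label{moments}
Fix $\tau$. Then $\Pi_g(\tau+Mn)\to0$ as $n\to\pm\infty$. If $\Pi_g(\tau+Mn)=0$ for all $n\in\Z$, then $g=0$.
\end{lemma}

\begin{proof}
The function $G(y)=g(1/M+iy)$ is bounded for $y>0$ and decays exponentially. With $Z=-i(\tau+Mn+1/M)$, which has positive real part,
\[
\Pi_g(\tau+Mn)=iZ^{-1/2}\int_0^\infty\frac{G(y)\,dy}{\sqrt{1+y/Z}}
\sim i\sum_{k\geq0}\binom{-1/2}{k}Z^{-k-1/2}\int_0^\infty G(y)y^k\,dy
\]
as $|n|\to\infty$, by Taylor's theorem. This proves the first claim. If the left side is always zero, then all moments of $G$ vanish. The Fourier transform of $G$ is analytic in a strip around the real line, so it vanishes, and hence $g=0$.
\end{proof}

To remove the unknown $c$ and $P$ from a mock theta function, we use the limits
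\[
(\Lambda^\pm f)(\tau):=\lim_{n\to\pm\infty}(f|_1)(\tau+Mn).
\]
Here $f$ is evaluated at points tending to $1/M$. So $\Lambda^\pm$ annihilates the product of a polynomial and a modular form of weight $1/2$. By \eqref{period} we have $h|_{1/2}=h+\Pi_g$, and Lemma \ref{moments} gives
\begin{equation}\label{limit}
\Lambda^\pm\bigl(\vartheta\cdot(q^ch+P)\bigr)=e^{2\pi ic/M}\vartheta h
\end{equation}
for every mock theta function $q^ch+P$.

We now complete the square in $F_\chi$, assuming that $2a\neq N$. Let
\[
b:=N-a,\qquad Q(x,y):=\tfrac a2x^2+bxy+\tfrac a2y^2,\qquad \delta:=\frac{b^2-a^2}{2a},
\]
and define $r_0,s_0$ by $ar_0+bs_0=t$ and $br_0+as_0=L-t$. Thus $r_0+s_0=L/N$. The general term of $\widetilde F:=q^{Q(r_0,s_0)}F_\chi$ is $\chi(r-s)q^{Q(x,y)}$, where $x=r+r_0$ and $y=s+s_0$. Put
\[
u(v):=r_0-s_0+\frac Nav,\qquad V:=(s_0+\Z)\cup(-r_0+\Z),
\]
and let $\omega$ be the indicator function of $s_0+\Z$ minus that of $-r_0+\Z$. We have
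\begin{equation}\label{uv}
a\,u(s_0+s)=t+Ns,\qquad a\,u(-r_0-r)=t-L-Nr
\end{equation}
and
\[
Q(x,y)=\tfrac a2\bigl(r-s+u(y)\bigr)^2-\delta y^2=\tfrac a2\bigl(r-s+u(-x)\bigr)^2-\delta x^2.
\]
Hence the sum of the general term along a line $y=v$ or $x=-v$ is $q^{-\delta v^2}\Theta_\chi(u(v))$. It follows that
\begin{equation}\label{HR}
\widetilde F=H_\chi+R_\chi,\qquad H_\chi:=\frac12\sum_{r,s\in\Z}(\sgn x+\sgn y)\chi(r-s)q^{Q(x,y)},
\end{equation}
where $R_\chi$ is a finite linear combination of the series $q^{-\delta v^2}\Theta_\chi(u(v))$ with $v\in V$. Finally, define the odd periodic function
\[
\Delta_\chi(v):=\omega(v)\Theta_\chi(u(v))-\omega(-v)\Theta_\chi(u(-v))\qquad(v\in\Q).
\]

\begin{proposition}\label{criterion}
Let $2a<N$. Then $F_\chi/\theta$ is a mock theta function if and only if $R_\chi/\vartheta$ is a polynomial and $\Delta_\chi(v)\in\C\vartheta$ for all $v$. In that case it is modular if and only if $\Delta_\chi=0$.
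\end{proposition}

\begin{proof}
Here $\delta>0$ and $Q$ has signature $(1,1)$. Replace $\sgn v$ in $H_\chi$, for $v=x$ and $v=y$, by
\[
\operatorname{erf}\bigl(2v\sqrt{\pi\delta\operatorname{Im}\tau}\bigr)
=\sgn v+i\sqrt{2\delta}\,v\,q^{\delta v^2}\int_{-\overline\tau}^{i\infty}\frac{e^{2\pi i\delta v^2\xi}\,d\xi}{\sqrt{-i(\xi+\tau)}}.
\]
By Zwegers' theorem on indefinite theta functions \cite[Chapter 2]{Zw} (see also \cite{Za}), the resulting function $\widehat H$ transforms with weight $1$ on a congruence subgroup and grows at most exponentially at the cusps. Summing the correction terms along lines, we find
\[
\widehat H=H_\chi+\sum_k\Theta_kg_k^*,
\]
where
\begin{equation}\label{tensor}
\sum_k\Theta_k(\tau)g_k(\xi)=i\sqrt{\delta/2}\sum_{v>0}v\,\Delta_\chi(v)\,e^{2\pi i\delta v^2\xi}.
\end{equation}
The sum over $k$ is finite, since $\omega(v)\Theta_\chi(u(v))$ is periodic. The $\Theta_k$ are among the $\Theta_\chi(u(v))$, and the $g_k$ are unary theta functions of weight $3/2$.

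If all $\Delta_\chi(v)$ lie in $\C\vartheta$, then \eqref{tensor} has the form $\vartheta(\tau)g(\xi)$. So $\widehat H/\vartheta=H_\chi/\vartheta+g^*$ is a harmonic weak Maass form of weight $1/2$. With \eqref{HR}, this proves sufficiency.

Conversely, suppose that $\widetilde F=\vartheta\cdot(q^ch+P)$, where $h$ is completed by $g^*$. By \eqref{period},
\[
H_\chi|_1=H_\chi+\sum_k\Theta_k\Pi_{g_k}.
\]
So $\Lambda^+\widetilde F=H_\chi$, and \eqref{limit} gives $H_\chi=e^{2\pi ic/M}\vartheta h$. This holds for all sufficiently divisible $M$. Therefore $H_\chi=\vartheta h$, and $c=0$ unless $h=0$. In either case $R_\chi=\vartheta P$.

Applying $|_1$ to $H_\chi=\vartheta h$ gives $\sum_k\Theta_k\Pi_{g_k}=\vartheta\Pi_g$. Fix $\tau$ and evaluate this at the points $\tau+Mn$. Lemma \ref{moments} shows that $\sum_k\Theta_k(\tau)g_k-\vartheta(\tau)g=0$. Comparing coefficients in \eqref{tensor}, we see that $\Delta_\chi(v)\in\C\vartheta$ for all $v$, and that $g=0$ exactly when $\Delta_\chi=0$.
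\end{proof}

\section{Proof of Theorem \ref{hecke}}

If $2u\notin\Z$, then the exponents in $\Theta_\chi(u)$ are distinct, so this series determines $\chi$. If $2u\in\Z$, they coincide for $j$ and $-2u-j$. Thus, for $\chi\neq0$,
\begin{equation}\label{vanish}
\Theta_\chi(u)=0\iff 2u\in\Z\ \text{ and }\ \chi(-2u-j)=-\chi(j)\text{ for all }j.
\end{equation}
The three types of special sequence come from the following lemma.

\begin{lemma}\label{support}
Suppose that $\Theta_\chi(u)=\vartheta$. Then $\Theta_{\chi_1}(u)=\vartheta$ for a function $\chi_1$ which vanishes off a progression $j_0+d\Z$ and satisfies one of the following:
\begin{enumerate}
\item[(i)] $a=m/d^2$, $j_0+u=-d\sigma$ and $\chi_1(j_0+dn)=\varepsilon^n$;
\item[(ii)] $\theta=(q)_\infty$, $a=4/(3d^2)$ with $d$ odd, $j_0+u=-3d/4$ and $\chi_1(j_0+dn)=(\frac n3)$;
\item[(iii)] $\theta=j(-1,q)$, $a=4/d^2$ with $d$ odd, $j_0+u=d/4$ and $\chi_1(j_0+dn)=2$.
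\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\sqrt{m/a}$. Every exponent $m(n-\sigma)^2/2$ occurs in $\vartheta$ with a non-zero coefficient. So every number $D(n-\sigma)$ is congruent to $u$ or $-u$ modulo $1$, and hence $2D\in\Z$. If $D\in\Z$, choose $d=\pm D$ with $-d\sigma\equiv u\pmod 1$. This gives (i).

If $2D$ is odd, then the classes $\pm u$ are $-D\sigma$ and $-D\sigma+\frac12$. So $u\equiv\pm\frac14$ and $4D\sigma$ is an odd integer. By \eqref{table}, $\sigma$ is $1/6$ or $1/2$. Choose $d=\pm4D\sigma$ with $d/4\equiv u\pmod1$. Then (ii) and (iii) follow from the respective expansions
\[
\vartheta=\sum_{n\in\Z}\Bigl(\frac n3\Bigr)q^{(4n-3)^2/24},\qquad \vartheta=2\sum_{n\in\Z}q^{(4n+1)^2/8}.\qedhere
\]
\end{proof}

The two terms of $\Delta_\chi(v)$ may cancel in part. If $r_0+s_0\in\Z$, then $\omega=0$ and $\Delta_\chi=0$. Otherwise we are in one of three cases.

\smallskip
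\noindent(A) None of $2r_0$, $2s_0$, $r_0-s_0$ is an integer. Then $\Delta_\chi(v)=\pm\Theta_\chi(u(v))$ on $V$.

\smallskip
\noindent(B) Either $r_0-s_0\in\Z$ and $\omega$ is odd, or $2r_0,2s_0\in\Z$ and $\omega$ is even. Then $2u(0)\in\Z$, and we put
\[
\chi^\sharp(j):=\tfrac12\bigl(\chi(j)\pm\chi(-2u(0)-j)\bigr),
\]
with the upper sign when $\omega$ is odd. The reflection $j\mapsto-2u(0)-j$ exchanges $\Theta_\chi(u(v))$ and $\Theta_\chi(u(-v))$. Therefore $\Delta_\chi(v)=\Delta_{\chi^\sharp}(v)=2\omega(v)\Theta_{\chi^\sharp}(u(v))$.

\smallskip
\noindent(C) Exactly one of $2r_0$, $2s_0$ is an integer. Then $V$ consists of a coset $V_1\subset\frac12\Z$ and a coset $V_2$ disjoint from $\frac12\Z$, and
\[
\Delta_\chi(v)=\omega(v)\cdot\begin{cases}\Theta_\chi(u(v))-\Theta_\chi(u(-v))&\text{on }V_1,\\ \Theta_\chi(u(v))&\text{on }V_2.\end{cases}
\]
For $v\in V_2$ we have
\begin{equation}\label{V2}
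2u(0)\equiv-2v\equiv\pm2L/N\pmod1.
\end{equation}

\begin{lemma}\label{single}
Suppose that $\Delta_\chi\neq0$ and that $\Delta_\chi$ takes values in $\C\vartheta$. Then there are a periodic $\chi'$ and a $v\in V$ such that $\Delta_{\chi'}=\Delta_\chi$ and $\Theta_{\chi'}(u(v))$ is a non-zero multiple of $\vartheta$.
\end{lemma}

\begin{proof}
Take $\chi'=\chi$ in case (A) and $\chi'=\chi^\sharp$ in case (B). In case (C) we may take $\chi'=\chi$ unless $\Theta_\chi(u(v))=0$ on all of $V_2$, so assume this.

Apply \eqref{vanish} at $u(v)$ and $u(v+1)$ for some $v\in V_2$. We find that $p:=2N/a$ is an integer and a period of $\chi$, and hence of $u\mapsto\Theta_\chi(u)$. Since $u(v)-u(-v)=pv$ and $\Delta_\chi\neq0$, we must have $V_1=\frac12+\Z$, and
\[
\Delta_\chi(v)=\omega(v)\bigl(\Theta_\chi(u(v))-\Theta_\chi(u(v)-p/2)\bigr)=\pm\Delta_\chi(\tfrac12)\neq0\qquad(v\in V_1).
\]
If $p$ is even, let $\chi'(j)=\frac12(\chi(j)-\chi(j+p/2))$. Then $\Theta_{\chi'}(u(v))$ is zero on $V_2$ and equals $\frac12\omega(v)\Delta_\chi(v)$ on $V_1$, so $\chi'$ has the required properties.

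We show that $p$ cannot be odd. If it is, take $v\in V_2$. By \eqref{V2}, $(p-2)v\equiv2u(v)\equiv0\pmod1$. So $v$ has an odd denominator, which exceeds $1$. Hence the denominator of
\[
u':=2u(\tfrac12)\equiv\tfrac12-2v\pmod1
\]
is twice an odd number greater than $1$. Define $\psi$ by $\psi(2j)=\chi(j)$ and $\psi(2j-p)=-\chi(j)$. Then
\[
\sum_{j\in\Z}\psi(j)q^{a(j+u')^2/8}=\pm\Delta_\chi(\tfrac12)
\]
is a non-zero multiple of $\vartheta$. Apply Lemma \ref{support} with $a/4$ and $u'$ in place of $a$ and $u$. The denominator of $u'$ allows only alternative (i), with $\sigma=1/6$ and $d$ odd. Since $2u'\notin\Z$, the function $\psi$ is a multiple of the one given by the lemma. The even numbers of the form $j_0+dn$ all have $n$ of the same parity. So $\chi$ takes just one non-zero value, which contradicts \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
(1) By \eqref{uv}, for $v\in V$ the sequence $\chi(j)q^{a(j+u(v))^2/2}$ is again special, with a new value of $\ell$. So $\Theta_\chi(u(v))$ is a constant multiple of
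\[
\sum_{n}\varepsilon^nq^{m(n-\sigma+\ell/m)^2/2},\qquad
\sum_n\Bigl(\frac n3\Bigr)q^{(4n+3\ell)^2/24}\qquad\text{or}\qquad
\sum_nq^{(4n+2\ell+1)^2/8}.
\]
By \eqref{table}, either $\sigma-\ell/m\equiv\pm\sigma\pmod1$ and the first series is $\pm\vartheta$, or $w=q$ and $\sigma-\ell/m\equiv\frac12$ and it vanishes. The second series is $\sum_{k\equiv-\ell\ (4)}(\frac k3)q^{k^2/24}$, which is $\pm\vartheta$ for odd $\ell$ and $0$ for even $\ell$. The third is $\vartheta/2$. Thus both conditions of Proposition \ref{criterion} hold.

\smallskip
(2) By Proposition \ref{criterion}, $\Delta_\chi$ takes values in $\C\vartheta$. If $\Delta_\chi=0$, take $\chi_1=0$. Otherwise, Lemma \ref{single} provides $\chi'$ and $u_1\in u(V)$ such that, after scaling $\chi$, we have $\Theta_{\chi'}(u_1)=\vartheta$. Let $\chi_1$ be given by Lemma \ref{support}.

We first check that $\chi_1(j)q^{aj^2/2+tj}$ is special. By \eqref{uv} this is clear, once we know that $N$ and $L$ are even in alternative (iii). There $2u_1\notin\Z$, so $\chi'=\chi_1$. For $v\in V$ the number $k=a(u(v)-u_1)$ is an integer, and
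\[
\Theta_{\chi_1}(u(v))=2\sum_nq^{(4n+1+kd)^2/8}.
\]
For even $k$ we have $2u(v)\notin\Z$, and the series is $\vartheta$. For odd $k$ we have $u(v)\equiv0$ or $\frac12\pmod1$, and the series is $2\sum q^{2n^2}$ or $2\sum q^{2(n+1/2)^2}$ accordingly. These three series are linearly independent.

If $N$ or $L$ were odd, then $k$ would be odd for some $v\in V$. The corresponding term must cancel in $\Delta_{\chi_1}(v)$, so $\omega(-v)=\omega(v)$ and $u(-v)\equiv u(v)\pmod1$. Then $2v$ and $2(r_0-s_0)=u(v)+u(-v)$ are integers, so $\omega$ is even. Now $u(v')+u(-v')\in\Z$ for every $v'\in V$, and therefore $\vartheta$ cancels in every $\Delta_{\chi_1}(v')$. This contradicts $\Delta_\chi\neq0$.

Next we show that $\Delta_{\chi_0}=0$ for $\chi_0:=\chi'-\chi_1$. We know that $\Theta_{\chi_0}(u_1)=0$ and, by the proof of (1), that $\Delta_{\chi_0}$ takes values in $\C\vartheta$. We may assume that $\chi_0\neq0$. Then $2u_1\in\Z$, and we are in alternative (i). Extend $\chi_1$ by zero to $\Q$ and set
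\[
\varphi(x):=\chi_1(x-u_1)+\chi_1(-x-u_1).
\]
This function is real, even and supported on $u_1+\Z$, and $\varphi(x+d)=\varepsilon\varphi(x)$. On the span of the series $\Theta_\psi(u)$, define a linear functional by
\[
\Bigl\langle\sum_{x\geq0}c(x)q^{ax^2/2}\Bigr\rangle:=\lim_{X\to\infty}\frac1{2X}\sum_{0\leq x\leq X}c(x)\varphi(x).
\]
Since $\varphi$ is even, $\langle\Theta_\psi(u)\rangle$ is the mean value of $\psi(j)\varphi(j+u)$ over $j\in\Z$. For $\vartheta$ we have $c(x)=\varphi(x)$ when $x>0$, so $\langle\vartheta\rangle>0$.

Let $v\in V$. By \eqref{uv}, $u(v)-u_1=kd^2/m$ for an integer $k$. If this number is not an integer, then $\varphi(j+u(v))=0$ for all $j$. If it is an integer, then $m\mid kd$, because $m$ is squarefree. So it is a multiple of $d$, and $\varphi(j+u(v))=\pm\varphi(j+u_1)$. As $\Theta_{\chi_0}(u_1)=0$, we get $\langle\Theta_{\chi_0}(u(v))\rangle=0$ in both cases. Hence $\langle\Delta_{\chi_0}(v)\rangle=0$ for all $v$, and so $\Delta_{\chi_0}=0$.

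It follows that $\Delta_{\chi-\chi_1}=0$. Both $R_\chi/\vartheta$ and $R_{\chi_1}/\vartheta$ are polynomials, so $F_{\chi-\chi_1}/\theta$ is modular by Proposition \ref{criterion}.

For the last assertion, let $2N/a\notin\Z$ and put $\psi=\chi-\chi_1$. It suffices to show that $H_\psi=0$. The numbers $2u(v)$ and $2u(v+1)$ are never both integers. So $\Delta_\psi=0$ and \eqref{vanish} give $\psi=0$ in cases (A) and (C), and $\psi^\sharp=0$ in case (B). In case (B), the summand of $H_\psi$ then changes sign under $(x,y)\mapsto(y,x)$ if $\omega$ is odd, and under $(x,y)\mapsto(-x,-y)$ if $\omega$ is even. If $\omega=0$, it changes sign under $(x,y)\mapsto(-y,-x)$.

\smallskip
(3) Let $2a>N$. Then $Q$ is positive definite, $\delta<0$, and
\[
H_\chi=\frac12\sum_{v}\omega(v)\sgn(v)\,q^{-\delta v^2}\Theta_\chi(u(v))
\]
(compare \cite{Mo}). This is a finite linear combination of products of a series $\Theta_\chi(u)$ and a false theta function $\Psi=\sum_{n\equiv j\ (2p)}\sgn(n)q^{n^2/(4p)}$. For sufficiently divisible $M$, the transformation law of Bringmann and Nazaroglu \cite[Theorem 1.5]{BN} reads
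\[
\Psi(\tau)-\sgn(M\operatorname{Re}\tau+1)\,(\Psi|_{1/2})(\tau)=\int_{-1/M}^{i\infty}\frac{g(\xi)\,d\xi}{\sqrt{-i(\xi-\tau)}},
\]
where $g$ is a unary theta function of weight $3/2$. At $\tau+Mn$ the integral is $O(|n|^{-1/2})$. Hence $\Lambda^\pm\widetilde F=\pm H_\chi$. If $\widetilde F=\vartheta\cdot(q^ch+P)$, then \eqref{limit} says that the two limits are equal. So both vanish, and $h=0$.

Finally, let $2a=N$. Write $\chi$ as a linear combination of functions $\zeta^j$, with $\zeta$ a root of unity, and collect the terms with $r+s=n$. The contribution of $\zeta^j$ to $F_\chi$ is
\[
\sum_{n\in\Z}q^{(an^2+Ln)/2}\,\frac{Z^{n+1}-Z^{-n-1}}{Z-Z^{-1}},\qquad Z=\zeta q^{t-L/2},
\]
where the fraction means $(n+1)Z^n$ if $Z=\pm1$. Thus $F_\chi$ is a sum of theta series of weights $1/2$ and $3/2$ whose coefficients are rational functions of a root of $q$. For fixed $\tau$, the value $(F_\chi|_1)(\tau+Mn)$ is therefore $n^{1/2}$ times a function of $n$ which is meromorphic at infinity. It cannot have a finite non-zero limit, so \eqref{limit} again gives $h=0$.
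\end{proof}

\section{Proofs of Corollary \ref{cor} and Theorem \ref{examples}}

We return to admissible chains, so that $N=2K+2$ and $\gcd(N,L)\leq2$. First we give a test for genuineness.

\begin{lemma}\label{genuine}
Suppose that $\kappa<1/2$, that $B_j=(\pm1)^jq^{aj^2/2+tj}$ is special, that $K+1\nmid L$, and that $(m,K,L)\neq(3,5,10)$. Then $\M$ is modular if the last step is $(-q,\infty)$, $K$ is even and $t$ is odd. Otherwise $\M$ is genuine.
\end{lemma}

\begin{proof}
Since $2(r_0+s_0)=L/(K+1)\notin\Z$, the function $\omega$ is neither zero nor even. If it is odd, then $\chi^\sharp=\chi$. By the proof of Theorem \ref{hecke}(1), for $v\in V$ the series $\Theta_\chi(u(v))$ vanishes exactly when $w=q$ and $u(v)\in\frac12+\Z$. In that case $a=m\geq2$.

Suppose that $\Delta_\chi=0$. In cases (A) and (B), all of these series vanish. By \eqref{uv}, $m$ divides $N$ and $L$. So $m=2$, $L$ is even and $t$ is odd, which is the situation in the statement. Conversely, in that situation they all vanish, and $\Delta_\chi=0$.

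In case (C), the series vanish on $V_2$. So $m\mid N$, and \eqref{V2} gives $K+1\mid(N/m-1)L$. Since $0<N/m-1\leq K$, the numbers $K+1$ and $L$ have a common factor. Hence $L=2K$ with $K$ odd, and then $m=3$ by \eqref{table}. Now $N/3-1=(K+1)/2$, so $K=5$, which was excluded.
\end{proof}

We also need the inverse of the step $(\infty,\infty)$. If $(\alpha_n,\beta_n)$ is a Bailey pair relative to $1$, then by Euler's expansions of $(x)_\infty^{\pm1}$ so is
\begin{equation}\label{down}
q^{-n^2}\alpha_n,\qquad q^{-n^2}\sum_{j=0}^n\frac{(-1)^{n-j}q^{\binom{n-j}2}}{(q)_{n-j}}\beta_j.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\M$ is genuine, then by Theorem \ref{main} there is a special sequence with the same $a=K+2\kappa$ and $t=\lambda+L/2$. This proves (1).

In (2), $a$ is an integer, and $a\leq2$ when $m=1$. So a genuine $\M$ has $a=m$, which says that the first step has $1-2\kappa$ infinite parameters. It also has $t\equiv m\sigma\pmod1$.

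For the pairs \eqref{seed2}, the first step must be $(\infty,\infty)$. Up to the sign of $\sqrt q$, there are five last steps after \eqref{T1} and two after \eqref{Tq}. These give $\M_6$--$\M_{19}$.

For the pairs \eqref{seed1}, a first step $(\pm\sqrt q,\infty)$ is impossible. Indeed, $t$ would be an integer exactly when $-1$ is absent from the last step, whereas $m\sigma$ is an integer exactly when it is present. The first step $(-1,\infty)$ allows three last steps and $(-q,\infty)$ allows two. This leaves $\mathcal W_1$--$\mathcal W_4$, $\M_1$--$\M_5$, and the case $\ell=0$ with the step $(-q,\infty)$ taken twice.

In all twenty-four cases, $B$ is special of type (i) with $d=1$. Lemma \ref{genuine} shows that the last one, which has $K=2$ and $t=1$, is modular and that the others are genuine.

In (3), the new $\beta_n$ is a $k$-fold sum by \eqref{down}. The number $K$ increases by $2k$, and $B_j$ is multiplied by $q^{kj}$ or $q^{2kj}$, so $B$ remains special. Lemma \ref{genuine} applies, since $K\geq1$, since $K\geq2$ whenever $L=2K$, and since $K$ is even whenever $L=2K$ and $m=3$. The modular case of the lemma arises only from $\M_5$, for which $K=2k+2$ and $t=k$.
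\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Apply \eqref{down} to \eqref{seed2} a total of $k-1$ times, using $\binom{n-j}2=\binom n2+\binom{j+1}2-nj$. We obtain $A_j=(-1)^jq^{\binom j2-kj^2-\ell j}$ and
\[
\beta_n=(-1)^nq^{-\binom{n+1}2}\sum_{n=n_k\geq\cdots\geq n_1\geq0}\frac{q^{-\sum_{i=1}^{k-1}n_in_{i+1}-\ell n_1}}{(q)_{n_k-n_{k-1}}\cdots(q)_{n_2-n_1}(q)_{n_1}}.
\]
Use \eqref{Tq} if $\nu=1$ and \eqref{T1} if $\nu=2$, followed by $k+1$ steps $(\infty,\infty)$. After a shift of indices when $\nu=2$, the multisum in \eqref{ex1} is $\M/\gamma$. Here $N=4k+6$, $L=2\mu$ and
\[
B_j=(-1)^jq^{3\binom j2+(\mu+1-\ell)j}.
\]
Proposition \ref{tohecke}, with $r$ and $s$ interchanged, gives the first equality in \eqref{ex1}. The series is genuine by Lemma \ref{genuine}.

For the second equality we use, for integers $p\geq4$,
\begin{equation}\label{rank}
\frac1{(q)_\infty}\sum_{r\geq0}(-1)^rq^{3\binom r2+pr}=\sum_{n\geq0}q^n\qbin{2n+p-3}{n}.
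\end{equation}
After multiplication by $q^{p-3}$, both sides count the non-empty partitions of rank at least $p-4$. The left side does so by the rank generating function of Atkin and Swinnerton-Dyer \cite{ASD}, and the right side sorts these partitions by their largest part $n+p-3$. For $p\leq2$, equation \eqref{rank} holds with $-\sum_{r<0}$ in place of $\sum_{r\geq0}$, because the substitutions $r\mapsto-1-r$ and $n\mapsto n+3-p$ reduce it to the case $6-p$. Now take $p=(4k+3)s+\mu+2+\ell$, which is at least $4$ for $s\geq0$ and at most $0$ for $s<0$. Multiplying by $(-1)^sq^{3\binom s2+(\mu+1-\ell)s}$ and summing over $s$ completes the proof of \eqref{ex1}.

For \eqref{ex2}, start from Slater's pair A(3) \cite{Sl}, which has
\[
A_j=\Bigl(\frac{j+1}3\Bigr)q^{2j(j-1)/3},\qquad \beta_n=\frac{q^n}{(q)_{2n}}.
\]
Apply \eqref{down}, then \eqref{Tq}, and then the single step $(\infty,\infty)$. We have $N=6$, $L=2$ and $B_j=(\frac{j+1}3)q^{(2j^2+j)/3}$, which is special of type (ii). Proposition \ref{tohecke} gives \eqref{ex2}. Since $(r_0,s_0)=(\frac{11}{30},-\frac1{30})$, we are in case (A), and $\Delta_\chi(s_0)=\Theta_\chi(\frac14)=\vartheta$. So the series is genuine.

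For \eqref{ex3}, start from \eqref{seed1} with $\ell=1$. Apply \eqref{T1}, two steps $(\infty,\infty)$, and the last step $(\sqrt q,-\sqrt q)$. We have $K=4$, $N=10$, $L=8$, $\gamma=q^2$ and $B_j=q^{2j^2+3j}$, which is special of type (iii). Proposition \ref{tohecke} and Lemma \ref{genuine} finish the proof.
\end{proof}

\end{document}
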